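\documentclass[12pt,preprint]{JHEP3}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Lie}{\mathrm{Lie}}

\title{Sharp Bounds on Black Hole Entropy at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\preprint{}
\abstract{
We consider extensions of Einstein gravity in which any number of ghost-free scalar species, light or heavy, couple to higher-curvature invariants. It has been argued that the black holes of a unitary extension have more entropy than Einstein black holes of the same mass, but the existing proofs are perturbative. For our class of theories we prove this bound at finite coupling, in four or more dimensions, with rotation and charge, and without assuming thermodynamic stability. It holds for every black hole that is reached from an Einstein solution by increasing the coupling. Under a concavity condition, which the dilaton--Gauss--Bonnet, dynamical Chern--Simons and heterotic axidilaton theories all obey, we also prove a sharp inequality for each individual solution. For neutral, static black holes in four dimensions, it states that the entropy is at least the mass divided by twice the temperature. This implies the species bound on the entropy of semiclassical black holes. It also implies that the ratio of the entropy to its Einstein value grows monotonically as a black hole is made smaller. We then treat massive gravitons at leading order, show by counterexamples that ghost freedom alone is insufficient, and extend the bound to black branes in anti-de Sitter space.
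}
\begin{document}

\section{Introduction}

In an extension of Einstein gravity, the entropy of a black hole (BH) is a Noether charge \cite{Wald,IW}. Its formula does not reveal whether the new degrees of freedom raise or lower the entropy. Brustein and Medved \cite{BM}, building on \cite{Dvali,BDV}, argued that unitarity settles the question. For a neutral, static BH of mass $M$ and radius $R_S$, in a theory with $N$ light species, they obtained
\be
S_X\;\gtrsim\; R_S M\;\gtrsim\; N\;,\qquad\qquad S_X(M)\;\geq\; S_E(M)\;.
\label{old}
\ee
As in their work, $E$ labels Einstein's theory and $X$ an extension. The first inequality underlies both entropy bounds. It was found by integrating the first law upward from $M=0$, with factors of order unity neglected. Such factors matter for the last bound, because $S_X/S_E$ is close to one for a large BH. That bound can indeed fail when the leading corrections come from loops of heavy fields \cite{Goon}.

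The closest general theorem is due to Cheung, Liu and Remmen \cite{CLR}, who showed that tree-level exchange increases the entropy at fixed mass and charge. Their proof has three restrictions. The exchanged fields must be heavy. The induced operators must be small perturbations. And the BH must have a positive specific heat, which excludes the Schwarzschild solution. At first order, the entropy shift is minus the shift of the Euclidean action \cite{RS}, and its sign has also been studied by means of scattering amplitudes \cite{HNS} and relative entropy \cite{CU}. An exact relation between entropy and mass shifts is known \cite{GP}, but it does not fix their sign. For neutral BHs at finite coupling, the evidence that we know of is numerical, and comes from particular scalar--Gauss--Bonnet models \cite{KKR,DSY,DHR,Phase}.

In this paper, we remove all three restrictions for the exchange of scalars. We also replace the first inequality of (\ref{old}) by a sharp one. We work in $D=n+2\geq 4$ dimensions with $\hbar=c=k_B=1$. The action is $(16\pi G)^{-1}\int\sqrt{-g}\,{\cal L}$, where
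\be
{\cal L}\;=\;R-F^2-{\cal E}+\sum_a f_a(\phi)\,{\cal O}_a\;,\qquad
{\cal E}\;=\;\tfrac12 K_{ij}(\phi)\,\nabla\phi^i\!\cdot\!\nabla\phi^j+V(\phi)\;.
\label{lag}
\ee
The number of scalars $\phi^i$ is arbitrary, and the Maxwell field $F=dA$ may be omitted. Each ${\cal O}_a$ is a scalar polynomial, of at least second degree, in the Riemann tensor, $F$ and their covariant derivatives.\footnote{A term $f(\phi)R$ is allowed as well if $f$ decays faster than $r^{1-n}$, as it does for massive scalars. The explicit example of \cite{CLR} is therefore included.} It contains $p_a$ derivatives, where the Riemann tensor counts as two and $F$ as one. When the ${\cal O}_a$ are Lovelock densities, the field equations are of second order. Otherwise (\ref{lag}) is an effective Lagrangian. In either case we treat it classically and do not expand in the $f_a$.

We assume that the theory has the following properties.
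\begin{itemize}
\item[$i)$] The scalars are neither ghosts nor tachyons: $K_{ij}$ is positive definite and $V\geq V(0)=0$.
\item[$ii)$] All deviations from Einstein's theory are mediated by the scalars: $f_a(0)=0$.
\end{itemize}
Some of our results need a third property, and we say so when they do.
\begin{itemize}
\item[$iii)$] There is a smooth vector field $\xi^i(\phi)$ on field space, with $\xi(0)=0$, such that
\be
\xi^i\partial_i f_a=(p_a-2)f_a\;,\qquad (\Lie_\xi K)_{ij}\;\geq\;0\;,\qquad \xi^i\partial_iV+2V\;\geq\;0\;.
\label{cond}
\ee
\end{itemize}
Here $\Lie_\xi$ is the Lie derivative, and the middle inequality is one of quadratic forms.

Assumption $iii)$ is a concavity condition. To see this, take one canonical scalar with $\phi V'\geq0$ and one operator with $p>2$. Then $\xi=(p-2)f/f'$, and (\ref{cond}) holds if $f/f'$ is smooth and non-decreasing. The latter says that $\ln|f|$ is concave on each side of the origin. This covers any multiple of $\phi^k$, $e^{\pm\gamma\phi}-1$ or $1-e^{-\gamma\phi^{2k}}$, with $k$ a positive integer and $\gamma>0$. The assumption also holds for any number of free scalars, of any masses, that couple linearly to operators of a common order $p$. In that case $\xi^i=(p-2)\phi^i$.

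By a BH we mean a solution with the following standard properties.
\begin{itemize}
\item[$(a)$] All fields are invariant under $\partial_t$ and, if the BH rotates, under commuting rotations $\partial_\varphi$. The exterior metric is
$$
ds^2=-{\cal N}^2dt^2+\gamma_{kl}(dx^k-\omega^kdt)(dx^l-\omega^ldt)\;,
$$
where ${\cal N}>0$, $\gamma$ is Riemannian, and $\omega$ is at each point a linear combination of the $\partial_\varphi$.
\item[$(b)$] The horizon is a connected Killing horizon of $\chi=\partial_t+\Omega\,\partial_\varphi$, with temperature $T=1/\beta>0$. The slices of constant $t$ end on its bifurcation surface ${\cal B}$, where ${\cal N}=0$ and all fields, including $A$, are smooth.
\item[$(c)$] The solution is asymptotically flat. The fields approach the vacuum $\phi=0$ at least as fast as $r^{1-n}$, with one more power of $1/r$ for each derivative. The terms involving $V$ are integrable.
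\end{itemize}
Variations within a family of BHs are taken to have the same fall-off. We write $J$ for the angular momenta, with a sum understood in $\Omega J$, and $Q$ and $\Phi$ for the electric charge and potential. The entropy $S$ is always Wald's. Integrals over the exterior are denoted by
\be
\av{Y}\;\equiv\;\frac{1}{16\pi G}\int d^{\,n+1}x\,\sqrt{\gamma}\;{\cal N}\,Y\;.
\ee

One consequence of $(a)$ will be used throughout. The normal to the slices is a combination of Killing vectors, so the scalars have no normal derivative. Hence
\be
\nabla\phi^i\!\cdot\!\nabla\phi^j\;=\;\gamma^{kl}\partial_k\phi^i\partial_l\phi^j
\label{gram}
\ee
is a non-negative matrix, even inside an ergoregion. In particular, ${\cal E}\geq0$.

\section{The mass and temperature bound the entropy from below}

Our first aim is a sharp version of $S_X\gtrsim R_SM$ that refers to a single solution and needs no extrapolation to small masses.

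We begin with the first law for a change of theory. It is known \cite{KRT,CNP,XTL}, but we derive it in the form that we need. Let $\Psi_u$ be a family of BH solutions of covariant Lagrangian $D$-forms ${\bf L}_u$, and let a dot denote $d/du$ at $u=0$. Following \cite{IW}, define $\theta$ by $\delta{\bf L}={\bf E}\,\delta\Psi+d\theta(\delta\Psi)$. For any solution and any vector field $\chi$, the Noether charge obeys
\be
d{\bf Q}_\chi\;=\;\theta(\Lie_\chi\Psi)-\chi\cdot{\bf L}\;.
\label{noether}
\ee
We identify the spacetimes so that their bifurcation surfaces and asymptotic frames coincide. We take $\chi$ to be the horizon generator of $\Psi_0$, held fixed as $u$ varies.

Because $\Lie_\chi\Psi_0=0$, the derivative of the first term on the right of (\ref{noether}) is
$$
\theta(\Lie_\chi\dot\Psi)\;=\;\Lie_\chi\theta(\dot\Psi)\;=\;\chi\cdot d\theta(\dot\Psi)+d\big[\chi\cdot\theta(\dot\Psi)\big]\;.
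$$
The field equations give $\dot{\bf L}=d\theta(\dot\Psi)+\partial_u{\bf L}$, where $\partial_u$ acts only on the couplings. Therefore
\be
d\big[\dot{\bf Q}_\chi-\chi\cdot\theta(\dot\Psi)\big]\;=\;-\chi\cdot\partial_u{\bf L}\;.
\ee

Let us integrate this over a slice. By $(c)$ and $ii)$, only the Einstein--Maxwell terms survive at infinity. They give $\dot M-\Omega\dot J-\Phi\dot Q$ \cite{IW,Gao}. On ${\cal B}$, the vector $\chi$ vanishes and its gradient is $2\pi T$ times the binormal. It is shown in \cite{IW} that the variation of $\oint_{\cal B}{\bf Q}_\chi$ with respect to the fields is then $T$ times that of $S$. This step does not use the linearized field equations. The same relation holds for the variation of the couplings, because $\oint_{\cal B}{\bf Q}_\chi=TS$ for any Lagrangian evaluated on $\Psi_0$. We obtain
\be
T\dot S\;=\;\dot M-\Omega\dot J-\Phi\dot Q+\av{\partial_u{\cal L}}\;.
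\label{first}
\ee
The derivation applies equally when there are further tensor fields that decay fast enough to drop out at infinity.

Every BH belongs to one such family. If $(g,A,\phi)$ solves (\ref{lag}), then $(e^{2u}g,e^{u}A,\phi)$ solves the theory with
$$
f_a\;\to\; e^{(p_a-2)u}f_a\;,\qquad V\;\to\; e^{-2u}V\;,
$$
since the action is merely multiplied by $e^{nu}$. Along this family $S$ and $J$ scale as $e^{nu}$, while $M$ and $Q$ scale as $e^{(n-1)u}$. Equation (\ref{first}) becomes the Smarr relation
\be
W\;\equiv\; n\,(TS+\Omega J)-(n-1)(M-\Phi Q)\;=\;\Big\langle\sum_a(p_a-2)f_a{\cal O}_a+2V\Big\rangle\;.
\label{smarr}
\ee
In Einstein's theory $W=0$.

The operators ${\cal O}_a$ need not have a definite sign, so we eliminate them. We use an integral identity of the kind that Bekenstein introduced to prove no-hair theorems \cite{Bek}. Contracting the scalar field equations with $\xi^i$ gives
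\be
\sum_a(\xi^i\partial_if_a)\,{\cal O}_a\;=\;\tfrac12(\Lie_\xi K)_{ij}\nabla\phi^i\!\cdot\!\nabla\phi^j+\xi^i\partial_iV-\nabla_\mu v^\mu\;,
\label{virial}
\ee
where $v^\mu=K_{ij}\xi^i\nabla^\mu\phi^j$. This vector is stationary and tangent to the slices, so $\av{\nabla_\mu v^\mu}$ is proportional to the flux of ${\cal N}v$ through the boundary. The flux vanishes on ${\cal B}$, where ${\cal N}=0$. It also vanishes at infinity, because $\xi(0)=0$ makes it $O(r^{1-n})$.

Combining Eqs.~(\ref{smarr}) and (\ref{virial}) with (\ref{cond}) and (\ref{gram}), we find
\be
W\;=\;\av{\tfrac12(\Lie_\xi K)_{ij}\nabla\phi^i\!\cdot\!\nabla\phi^j+\xi^i\partial_iV+2V}\;\geq\;0\;.
\label{Wpos}
\ee
Thus {\em every BH of a theory that obeys $i)$--$iii)$ satisfies}
\be
S_X\;\geq\;\beta\left[\frac{n-1}{n}\,(M-\Phi Q)-\Omega J\right]\;.
\label{bound1}
\ee
All Einstein BHs saturate this bound, so its coefficient cannot be increased. If $\Lie_\xi K$ is positive definite, the inequality is strict unless $\phi\equiv0$.

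For a single scalar coupled to the Gauss--Bonnet term, the bulk term of the Smarr relation has been expressed through the scalar field before; see \cite{DHR} and Eq.~(19) of \cite{Phase}, where $f/f'$ appears. Our contribution is the general criterion (\ref{cond}) for its sign, and the entropy bounds that follow.

For a neutral, static BH in four dimensions, bound~(\ref{bound1}) reads $S_X\geq\beta M/2$. Such a BH therefore cannot cool to a zero-temperature remnant of non-zero mass and finite entropy. If one also assumes $\beta\gtrsim R_S$, as in \cite{BM}, the first inequality of (\ref{old}) is recovered.

The species bound follows without reference to the horizon radius. Let us write the power radiated by a neutral, static BH as $-dM/dt=\epsilon NT^2$. Here $N$ counts all light species, and $\epsilon$ is their mean dimensionless emissivity, which \cite{BM,BDV} take to be of order unity. We adopt their requirement that a semiclassical BH must not lose its whole mass in one thermal time, $-\beta\,dM/dt<M$. This means that $\beta M>\epsilon N$, and so
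\be
S_X\;>\;\frac{n-1}{n}\,\epsilon N+\frac{\beta W}{n}\;\geq\;\frac{n-1}{n}\,\epsilon N\;.
\label{species}
\ee
The coefficient is now explicit. The power of $N$ is the same as in (\ref{old}), and it is believed to be attained by the smallest BHs \cite{CLM}.

\section{The Einstein entropy remains minimal at finite coupling}

We next compare $S_X$ with $S_E$ at equal values of $M$, $J$ and $Q$. There are two natural ways of connecting a BH to Einstein's theory: one can decouple the scalars, or one can make the BH large. The entropy turns out to be monotonic along both routes.

Let us first decouple the scalars. This route needs only $i)$ and $ii)$, so the shapes of the functions $f_a$ are arbitrary. Consider
\be
{\cal L}_\lambda\;=\;R-F^2-\frac{1}{\lambda^2}\,{\cal E}+\sum_af_a(\phi)\,{\cal O}_a\;,\qquad 0<\lambda\leq1\;.
\label{laglambda}
\ee
In terms of the normalized fields $\widetilde\phi=\phi/\lambda$, the masses are independent of $\lambda$ and the couplings are $f_a(\lambda\widetilde\phi)$. Hence $\lambda$ is the strength of the interaction. Einstein's theory is recovered as $\lambda\to0$, and the theory of interest is at $\lambda=1$.

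At fixed $M$, $J$ and $Q$, Eq.~(\ref{first}) gives
\be
\frac{dS}{d\lambda}\;=\;\frac{2\beta}{\lambda^3}\,\av{{\cal E}}\;\geq\;0\;,
\label{flow1}
\ee
with the right-hand side evaluated on the exact solution. Suppose that the BH depends continuously and piecewise smoothly on $\lambda\in(0,1]$, and tends to an Einstein BH as $\lambda\to0$. Then
\be
S_X-S_E\;=\;2\int_0^1\frac{d\lambda}{\lambda^3}\;\beta\av{{\cal E}}\;\geq\;0\;.
\label{bound2}
\ee
That is, {\em a BH that is reached from an Einstein BH by increasing the coupling has at least the Einstein entropy}. Equality requires the scalars to vanish for all $\lambda$.

The argument of \cite{CLR} compares the Euclidean actions of two different metrics, and so it needs the solution to be a local minimum. Equation (\ref{flow1}) only needs the solution to be a stationary point. The metric drops out by its own field equation, and the sign is supplied by the scalars alone. This is why neither the specific heat nor the size of the backreaction matters.

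If ${\cal E}=\sum_i{\cal E}_i$ splits into non-negative contributions of separate species, each can be given its own $\lambda_i$. Then $\partial S/\partial\lambda_i=2\beta\lambda_i^{-3}\av{{\cal E}_i}\geq0$. Coupling one more species can therefore only raise the entropy, however strongly the others have already deformed the BH. This is a finite-coupling version of the monotonicity across mass thresholds that was noted in \cite{CLR}.

Let us now keep the theory fixed, assume $iii)$, and vary the size of the BH. Consider a branch of solutions that depends smoothly on a length $\ell$, with
\be
M\;\propto\;\ell^{\,n-1}\;,\qquad Q\;\propto\;\ell^{\,n-1}\;,\qquad J\;\propto\;\ell^{\,n}\;.
\ee
The Einstein BHs with these charges, which we suppose to exist, are rescalings of one another. So $S_E\propto\ell^{\,n}$. The ordinary first law gives
$$
T\ell\,\frac{dS_X}{d\ell}\;=\;(n-1)(M-\Phi Q)-n\,\Omega J\;=\;nTS_X-W\;.
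$$
By Eq.~(\ref{Wpos}), it follows that
\be
\ell\,\frac{d}{d\ell}\left(\frac{S_X}{S_E}\right)\;=\;-\frac{\beta W}{S_E}\;\leq\;0\;.
\label{flow2}
\ee
Thus, {\em on every branch, the ratio $S_X/S_E$ is a non-increasing function of the size of the BH}.

The situation envisaged in \cite{BM} is a branch that is labelled by its mass and reduces to Einstein's at large distances, so that $S_X/S_E\to1$ as $\ell\to\infty$. We can then integrate inward from infinity, without ever passing through smaller BHs than the one of interest. The result is
\be
\frac{S_X}{S_E}\;=\;1+\int_\ell^\infty\frac{d\ell'}{\ell'}\,\frac{\beta W}{S_E}\;\geq\;1\;.
\label{bound3}
\ee
This holds all the way down to the size at which the branch ends or turns around. We do not prove that such branches exist; they have been constructed, for example, in \cite{Kanti,KKR,DSY,DHR}. Bound~(\ref{bound3}) accounts for the entropy excess that is seen numerically on them.

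Equation (\ref{flow2}) also applies to a scalarized branch that bifurcates from an Einstein BH of finite size. Let $\Lie_\xi K$ be positive definite. Up to its first turning point, such a branch has $S_X>S_E$ if it runs toward smaller masses, and $S_X<S_E$ if it runs toward larger ones. This is the pattern found numerically in \cite{Phase}. Moreover, between consecutive turning points the two entropies can cross at most once.

Let us apply these results to string theory, a case that was left open in \cite{BM}. The four-derivative action of the heterotic string in four dimensions is \cite{CR}
\be
{\cal L}\;=\;R-\frac{(\nabla y)^2+(\nabla a)^2}{2y^2}+\frac{\alpha'}{8}\left(y\,{\cal G}-a\,R_{\mu\nu\rho\sigma}\widetilde R^{\mu\nu\rho\sigma}\right)\;.
\label{het}
\ee
Here ${\cal G}$ is the Gauss--Bonnet density, $-\ln y$ is the dilaton and $a$ is the axion. The vacuum is at $y=1$, $a=0$. The term $\alpha'{\cal G}/8$ is topological, and only adds $\pi\alpha'/2G$ to the entropy of a horizon of spherical topology. The remainder obeys $i)$ and $ii)$.

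To verify $iii)$, take $\xi=2(y-1)\partial_y+2a\,\partial_a$. The first condition of (\ref{cond}) is immediate and $V=0$. The dilatation $y\partial_y+a\partial_a$ is an isometry of $K$, so that
$$
\Lie_\xi K\;=\;-2\,\Lie_{\partial_y}K\;=\;\frac{4}{y}\,K\;>\;0\;.
$$
The dilaton cannot be constant, since its source ${\cal G}\simeq48G^2M^2/r^6$ is non-zero at large $r$. Consequently, on the whole branch that descends from large Kerr BHs at any fixed $|J|/GM^2<1$,
\be
S_X\;>\;2\pi\left(GM^2+\sqrt{G^2M^4-J^2}\,\right)+\frac{\pi\alpha'}{2G}\;.
\label{hetbound}
\ee
The entropy was computed in \cite{CR} at order $\alpha'^2$, as a series in the spin. Bound~(\ref{hetbound}) involves neither expansion. It is exact for the action (\ref{het}), which according to \cite{CR} describes these string BHs through order $\alpha'^2$.

As a check, let us evaluate Eq.~(\ref{bound3}) to lowest order for a static BH, with a massless canonical scalar and the coupling $\alpha\phi\,{\cal G}$. On the Schwarzschild background, ${\cal G}=12R_S^2/r^6$. With $x=R_S/r$, the regular solution of $\Box\phi=-\alpha{\cal G}$ has $r^2\partial_r\phi=-4\alpha(1+x+x^2)/R_S$. Then
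$$
W\;=\;2\av{(\nabla\phi)^2}\;=\;\frac{8\alpha^2}{GR_S^3}\int_0^1dx\,(1-x)(1+x+x^2)^2\;=\;\frac{146\,\alpha^2}{15\,GR_S^3}\;,
$$
and so
\be
\frac{S_X}{S_E}\;=\;1+\frac{146}{15}\,\frac{\alpha^2}{R_S^4}+\cdots\;,\qquad R_S=2GM\;.
\label{check}
\ee
For $\alpha=\alpha'/8$ this implies $T_X/T_E=1+73\alpha'^2/(7680\,G^4M^4)$. This agrees with Eq.~(46) of \cite{CR}, which was obtained from the corrected metric.

The example also shows that the mechanism differs from the one proposed in \cite{BM}, where the effective coupling $G_X\equiv{\rm Area}/4S_X$ was argued to exceed $G$. Here $S_X={\rm Area}/4G+4\pi\alpha\phi_h/G$, with the horizon value $\phi_h=22\alpha/3R_S^2$. Hence $G_X<G$. The second term equals $(440/15)(\alpha^2/R_S^4)S_E$, which is more than the total excess in (\ref{check}). The horizon therefore shrinks while the entropy grows.

\section{Massive gravitons also raise the entropy}

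Besides scalars, a conserved symmetric source can exchange massive spin-$2$ particles. We now show that this channel also raises the entropy of a four-dimensional Schwarzschild BH. Here we work only to leading order in the coupling, but we make no expansion in the inverse mass $1/m$.

Let us add to Einstein's Lagrangian a Fierz--Pauli field $h_{\mu\nu}$ with the interaction $\lambda h_{\mu\nu}\tau^{\mu\nu}$. The source $\tau^{\mu\nu}$ is a local, parity-even tensor, at least quadratic in the curvature, that is conserved on Ricci-flat metrics. An example is the metric variation of the integral of a cubic curvature invariant. The metric changes only at order $\lambda^2$, so at order $\lambda$
\be
2G^{(1)}_{\mu\nu}[h]+m^2\left(h_{\mu\nu}-g_{\mu\nu}h^\rho_{\ \rho}\right)\;=\;\lambda\tau_{\mu\nu}\;,
\label{FP}
\ee
where $G^{(1)}$ is the Einstein tensor linearized about the BH. The source is static and spherically symmetric, and we take $h_{\mu\nu}$ to be so as well.

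Let $\psi$ be the regular, static, decaying solution of $3\Box\psi=\tau^\mu_{\ \mu}$, and define
$$
\widehat\tau_{\mu\nu}=\tau_{\mu\nu}-(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\psi\;,\qquad
k_{\mu\nu}=h_{\mu\nu}+\frac{\lambda}{m^2}\nabla_\mu\nabla_\nu\psi\;.
$$
On a Ricci-flat metric, $\widehat\tau$ is transverse and traceless, and $G^{(1)}[\nabla\nabla\psi]=0$. So $k$ obeys Eq.~(\ref{FP}) with the source $\widehat\tau$. The divergence of that equation gives $\nabla^\mu k_{\mu\nu}=\nabla_\nu k^\rho_{\ \rho}$. This makes $G^{(1)}[k]$ traceless, and the trace of the equation then gives $k^\rho_{\ \rho}=0$. Hence $k$ is transverse and traceless too, and
$$
(\Delta_L+m^2)k_{\mu\nu}=\lambda\widehat\tau_{\mu\nu}\;,\qquad \Delta_Lk_{\mu\nu}=-\Box k_{\mu\nu}-2R_{\mu\rho\nu\sigma}k^{\rho\sigma}\;.
$$

Integrating by parts, we have $\av{h\cdot\tau}=\av{k\cdot\tau}=\av{k\cdot\widehat\tau}$. There are no surface terms, since $\psi=O(r^{-1})$ and $k=O(r^{-3})$. At fixed mass, Eq.~(\ref{first}) reads $dS/d\lambda=\beta\av{h\cdot\tau}$. As $k$ is proportional to $\lambda$, at order $\lambda^2$ we obtain
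\be
S_X-S_E\;=\;\frac{\beta}{2}\av{k\cdot(\Delta_L+m^2)\,k}\;.
\label{spin2}
\ee

It remains to bound $\Delta_L$. We can write $k^\mu_{\ \nu}={\rm diag}(k_1,k_2,k_3,k_3)$ with $k_1+k_2+2k_3=0$. The sectional curvatures are $R_S/r^3$ in the $(t,r)$ plane and on the sphere, and $-R_S/2r^3$ in the four mixed planes. Therefore
$$
R_{\mu\rho\nu\sigma}k^{\mu\nu}k^{\rho\sigma}\;=\;\frac{2R_S}{r^3}\left(k_1k_2+3k_3^2\right)\;=\;\frac{2R_S}{r^3}\left[k\cdot k-\tfrac34(k_1-k_2)^2\right]\;\leq\;\frac{2}{R_S^2}\,k\cdot k\;.
$$
Also $\nabla k\cdot\nabla k\geq0$, because time reflection removes all components with an odd number of $t$ indices. One more integration by parts gives
\be
S_X-S_E\;\geq\;\frac{\beta}{2}\left(m^2-\frac{4}{R_S^2}\right)\av{k\cdot k}\;,
\ee
which proves the entropy bound for $mR_S\geq2$.

The lowest eigenvalue of $\Delta_L$ on these tensors is known numerically to be about $-0.19/(GM)^2$ \cite{GPY}. With this input, Eq.~(\ref{spin2}) extends the bound down to $mR_S\approx0.88$. This is where the Schwarzschild solution becomes unstable to the massive graviton \cite{BF}.

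\section{Ghost freedom alone does not suffice}

The bound $S_X\geq S_E$ was proposed in \cite{BM} for all weakly coupled theories without ghosts below their cutoff. We now explain why some further restrictions are unavoidable. The examples are four dimensional.

First, assumption $ii)$ cannot be dropped. Consider the contact term $c\,R_{\mu\nu}{}^{\rho\sigma}R_{\rho\sigma}{}^{\kappa\tau}R_{\kappa\tau}{}^{\mu\nu}$, which leaves the flat-space propagator unchanged. On the Schwarzschild solution it equals $12cR_S^3/r^9$. Equation (\ref{first}) then gives $S_X-S_E=2\pi c/GR_S^2$ at first order. Heavy bosons and heavy fermions induce opposite signs of $c$ at one loop \cite{Goon}.

Second, the scalars cannot be replaced by arbitrary ghost-free fields. Consider a Proca field $B$, with $H=dB$ and
\be
{\cal L}\;=\;R-F^2-\tfrac14H^2-\tfrac12m^2B^2+\lambda\,F^2\,F^{\mu\nu}H_{\mu\nu}\;.
\ee
A static, electrically charged BH sources a purely electric field $B=B_t\,dt$. Contracting the Proca equation with $B$ and using Eq.~(\ref{first}), we find at fixed $M$ and $Q$ that
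\be
\lambda\frac{dS}{d\lambda}\;=\;\beta\av{\tfrac12H^2+m^2B^2}\;<\;0\;.
\ee
Both terms are negative, since each contains one factor of $g^{tt}$. The entropy thus decreases even for BHs with a positive specific heat, because vector exchange between like charges is repulsive. A related loophole in the Euclidean argument was pointed out in \cite{HNS}.

Third, the BH must be connected to Einstein's in the right direction. The coupling $\phi^2{\cal G}$ obeys $i)$--$iii)$, but its fundamental scalarized branch runs toward larger masses \cite{Phase}. By Eq.~(\ref{flow2}), these BHs have $S_X<S_E$. So, unlike bound~(\ref{bound1}), the comparison with Einstein's theory cannot hold for every individual solution.

\section{The Einstein entropy density of AdS branes is minimal}

The decoupling argument carries over to neutral, planar black branes in anti-de Sitter (AdS) space. Let us add $n(n+1)/L^2$ to the Lagrangian (\ref{laglambda}). We take the ${\cal O}_a$ to be at least quadratic in
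$$
\bar R_{\mu\nu\rho\sigma}\;=\;R_{\mu\nu\rho\sigma}+L^{-2}\left(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho}\right)\;.
$$
The AdS vacuum, its radius $L$ and its graviton propagator are then independent of $\lambda$, so the comparison between theories is unambiguous.

We impose normalizable boundary conditions on the scalars. Since $V\geq0$, they decay at least as fast as $r^{-(n+1)}$, and so does $\bar R_{\mu\nu\rho\sigma}$ in an orthonormal frame. The non-Einstein surface terms contain at least two such factors, against a measure that grows as $r^{n+1}$. They therefore vanish at infinity, and Eq.~(\ref{first}) holds per unit volume of the brane:
\be
T\,ds\;=\;d\rho+\frac{2}{\lambda^3}\av{{\cal E}}d\lambda\;.
\ee
Here $s$ and $\rho$ are the entropy and energy densities, and $\av{{\cal E}}$ is also taken per unit volume.

At each $\lambda$, rescaling the boundary coordinates gives $s\propto T^n$ and $\rho\propto T^{n+1}$. The first law then gives $\rho=nTs/(n+1)$. So, at fixed temperature, $T\,ds-d\rho=T\,ds/(n+1)$. For a brane that is reached from Einstein's by increasing $\lambda$, we conclude that
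\be
s_X(T)-s_E(T)\;=\;\frac{2(n+1)}{T}\int_0^1\frac{d\lambda}{\lambda^3}\av{{\cal E}}\;\geq\;0\;.
\label{brane}
\ee

The inequality is strict, for example, for the coupling $\alpha\phi\,(\bar R_{\mu\nu\rho\sigma}\bar R^{\mu\nu\rho\sigma}-4\bar R_{\mu\nu}\bar R^{\mu\nu}+\bar R^2)$. The bracket is a sum of Lovelock densities, so the field equations are of second order. On the Einstein brane it reduces to the square of the Weyl tensor, which is non-zero and forces $\phi\neq0$. The opposite bound $s_X\leq s_E$, suggested in \cite{BM}, therefore does not extend to these theories.

\section{Summary and Conclusion}

We have obtained three exact statements about the BHs of Einstein gravity extended by ghost-free scalars. The entropy at fixed mass, spin and charge cannot decrease as the scalars are coupled more strongly, Eq.~(\ref{flow1}). Under a concavity condition, each solution obeys the sharp bound~(\ref{bound1}), from which the species bound follows for semiclassical BHs. Under the same condition, $S_X/S_E$ cannot decrease as a BH is made smaller, Eq.~(\ref{flow2}). The first and third statements each imply that the Einstein entropy is minimal, for BHs that are connected to Einstein's in the corresponding way. None of them requires heavy fields, small couplings or a positive specific heat. The first also holds for AdS branes.

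For neutral, static BHs in four dimensions, Eq.~(\ref{flow2}) says that $S_X/4\pi M^2$ behaves as a running Newton's constant. It equals $G$ for the largest BHs and grows monotonically toward smaller ones. Being built from the mass and the entropy, it is invariant under field redefinitions. In this precise sense, the expectation of \cite{BM} that new species strengthen gravity is borne out.

Our analysis is classical, and the counterexamples show that the bounds do not extend to arbitrary loop corrections or mediators. Two questions remain. The spin-$2$ result is of leading order, and a finite-coupling version would need a non-linear completion, such as a Kaluza--Klein theory. And we have not determined whether, for purely linear couplings, $S_X\geq S_E$ holds without any assumption on how the solution is connected to Einstein's.

\begin{thebibliography}{99}

\bibitem{Wald} R.~M.~Wald, ``Black hole entropy is the Noether charge,'' gr-qc/9307038.

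\bibitem{IW} V.~Iyer and R.~M.~Wald, ``Some properties of Noether charge and a proposal for dynamical black hole entropy,'' gr-qc/9403028.

\bibitem{BM} R.~Brustein and A.~J.~M.~Medved, ``Bounds on black hole entropy in unitary theories of gravity,'' arXiv preprint (March 2010).

\bibitem{Dvali} G.~Dvali, ``Black holes and large $N$ species solution to the hierarchy problem,'' arXiv:0706.2050.

\bibitem{BDV} R.~Brustein, G.~Dvali and G.~Veneziano, ``A bound on the effective gravitational coupling from semiclassical black holes,'' arXiv:0907.5516.

\bibitem{Goon} G.~Goon, ``Heavy fields and gravity,'' arXiv:1611.02705.

\bibitem{CLR} C.~Cheung, J.~Liu and G.~N.~Remmen, ``Proof of the weak gravity conjecture from black hole entropy,'' arXiv:1801.08546.

\bibitem{RS} H.~S.~Reall and J.~E.~Santos, ``Higher derivative corrections to Kerr black hole thermodynamics,'' arXiv:1901.11535.

\bibitem{HNS} Y.~Hamada, T.~Noumi and G.~Shiu, ``Weak gravity conjecture from unitarity and causality,'' arXiv:1810.03637.

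\bibitem{CU} Q.-H.~Cao and D.~Ueda, ``Entropy constraints on effective field theory,'' arXiv:2201.00931.

\bibitem{GP} G.~Goon and R.~Penco, ``A universal relation between corrections to entropy and extremality,'' arXiv:1909.05254.

\bibitem{KKR} B.~Kleihaus, J.~Kunz and E.~Radu, ``Rotating black holes in dilatonic Einstein--Gauss--Bonnet theory,'' arXiv:1101.2868.

\bibitem{DSY} D.~D.~Doneva, K.~V.~Staykov and S.~S.~Yazadjiev, ``Gauss--Bonnet black holes with a massive scalar field,'' arXiv:1903.08119.

\bibitem{DHR} J.~F.~M.~Delgado, C.~A.~R.~Herdeiro and E.~Radu, ``Spinning black holes in shift-symmetric Horndeski theory,'' arXiv:2002.05012.

\bibitem{Phase} C.~Herdeiro, H.~Huang, J.~Kunz, M.-Y.~Lai, E.~Radu and D.-C.~Zou, ``Phase structure of scalarized black holes in Einstein-scalar-Gauss-Bonnet gravity,'' arXiv:2603.24164.

\bibitem{KRT} D.~Kastor, S.~Ray and J.~Traschen, ``Smarr formula and an extended first law for Lovelock gravity,'' arXiv:1005.5053.

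\bibitem{CNP} E.~Caceres, P.~H.~Nguyen and J.~F.~Pedraza, ``Holographic entanglement chemistry,'' arXiv:1605.00595.

\bibitem{XTL} Y.~Xiao, Y.~Tian and Y.-X.~Liu, ``Extended black hole thermodynamics from extended Iyer--Wald formalism,'' arXiv:2308.12630.

\bibitem{Gao} S.~Gao, ``The first law of black hole mechanics in Einstein--Maxwell and Einstein--Yang--Mills theories,'' gr-qc/0304094.

\bibitem{Bek} J.~D.~Bekenstein, ``Nonexistence of baryon number for static black holes,'' Phys.\ Rev.\ D {\bf 5} (1972) 1239.

\bibitem{CLM} N.~Cribiori, D.~L\"ust and C.~Montella, ``Species entropy and thermodynamics,'' arXiv:2305.10489.

\bibitem{Kanti} P.~Kanti, N.~E.~Mavromatos, J.~Rizos, K.~Tamvakis and E.~Winstanley, ``Dilatonic black holes in higher curvature string gravity,'' hep-th/9511071.

\bibitem{CR} P.~A.~Cano and A.~Ruip\'erez, ``String gravity in $D=4$,'' arXiv:2111.04750.

\bibitem{GPY} D.~J.~Gross, M.~J.~Perry and L.~G.~Yaffe, ``Instability of flat space at finite temperature,'' Phys.\ Rev.\ D {\bf 25} (1982) 330.

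\bibitem{BF} E.~Babichev and A.~Fabbri, ``Instability of black holes in massive gravity,'' arXiv:1304.5992.

\end{thebibliography}

\end{document}
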